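\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\renewcommand{\P}{\mathcal P}
\newcommand{\PP}{\mathscr P\P}
\newcommand{\B}{\mathcal B}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\renewcommand{\S}{\mathcal S}
\newcommand{\al}{\alpha}\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}\newcommand{\Lam}{\Lambda}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ed}{\operatorname{edim}_k}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\Bell}{\operatorname{Bell}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Mot}{\operatorname{Mot}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
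\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{Effective dimensions of finite diagram monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least dimension of a faithful linear representation of the partition, planar partition, partial Brauer, Motzkin, Jones (Temperley--Lieb) and Brauer monoids, over every field of characteristic other than~$2$. The answers involve the ranks of two explicit integer matrices, which we evaluate in characteristic~$0$. For example, the least dimension for $\P_n$ over $\mathbb C$ is the sum of the $n$th and $(n+1)$st Bell numbers when $n\geq3$. In characteristic $2$ we obtain the exact value for the partition, planar partition and Jones monoids, and the value to within one for the others. All of these results come from a retraction onto the minimal ideal and a bilinear form carried by that ideal.
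\end{abstract}

\section{Introduction}

The \emph{effective dimension} $\ed(S)$ of a finite monoid $S$ over a field $k$ is the least $m$ for which $S$ embeds in the multiplicative monoid of $m\times m$ matrices over $k$. It is the linear counterpart of the minimum transformation degree. Mazorchuk and Steinberg \cite{MS} developed its general theory, and calculated it for several classical families of monoids.

For diagram monoids, the invariant was taken up by Khovanov, Sitaraman and Tubbenhauer \cite{KST}, who call it \emph{faithfulness} and use it to measure resistance to linear attacks in cryptography. They obtained lower bounds, chiefly for truncations of these monoids; see also \cite{Arms}. Cirpons, East and Mitchell \cite{CEM} found the minimum transformation degrees, and these bound the effective dimensions from above. East, Johnson and Kambites \cite{EJK} then constructed much smaller faithful representations over idempotent semirings, and posed the problem of finding the minimum dimensions of faithful linear representations of diagram monoids. The present article addresses that problem over fields, for the untwisted monoids. The answers in characteristic $0$ are collected in Table~\ref{tab:main}.

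Our starting point is the work of East, Mitchell, Ru\v skuc and Torpey \cite{EMRT}. They found that a low-rank ideal of each diagram monoid retracts onto the minimal ideal, and used this to classify the congruences. There are at most three minimal congruences, so faithfulness amounts to at most three conditions, a test already exploited in \cite{CEM}. We show that the retraction lets us treat one of these conditions separately, at a cost of $d$ dimensions. The other two force a certain simple module, of dimension $\ell$, to occur twice, with the trivial module in between. It follows that the effective dimension is $d+2\ell+1$ or $d+2\ell+2$. To decide which, we deform the loop parameter away from $1$, as in the theory of Jantzen filtrations, and compute to second order. The outcome depends strongly on the field: $\ed(\P_n)$ is super-exponential in $n$ in characteristic $0$, but has order $(p+1)^n$ in characteristic $p$.

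Section \ref{sec:prelim} fixes notation and states what we need from \cite{EMRT}. Section \ref{sec:gen} contains the arguments common to all of the monoids, which are then considered one by one in Sections \ref{sec:P}--\ref{sec:B}. The main results are Theorems \ref{thm:bounds}, \ref{thm:P}, \ref{thm:PB}, \ref{thm:J} and \ref{thm:B}. For $\PB_n$, $\M_n$ and $\B_n$ in characteristic~$2$, we do not decide between the two possible values.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
$S$ & $\ed(S)$ & Range & Values up to degree $8$\\ \hline
$\P_n$ & $\Bell(n)+\Bell(n+1)$ & $n\geq3$ & $20,67,255,1080,5017,25287$\\
$\PP_n$ & $\Cat(n)+\Cat(n+1)$ & $n\geq3$ & $19,56,174,561,1859,6292$\\
$\M_n$ & $\Mot(n)+\Mot(n+1)$ & $n\geq4$ & $30,72,178,450,1158$\\
$\PB_n$ & $\sum_{m\geq0}\big(\binom n{2m}+\binom{n+1}{2m}\big)F_3(2m,0)$ & $n\geq4$ & $36,102,308,996,3384$\\
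$\J_{2m-1}$ & $2\Cat(m)$ & $m\geq4$ & $28$\\
$\J_{2m}$ & $\Cat(m)+\Cat(m+1)$ & $m\geq3$ & $19,56$\\
$\B_{2m-1}$ & $2F_4(2m,0)$ & $m\geq3$ & $30,210$\\
$\B_{2m}$ & $2F_4(2m,0)+F_4(2m,2)$ & $m\geq3$ & $75,630$\\ \hline
\end{tabular}
\caption{Effective dimensions in characteristic $0$, in terms of Bell, Catalan and Motzkin numbers, and the numbers $F_a(n,j)$ of Subsection \ref{sub:mod}.}
\label{tab:main}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We introduce the monoids (Subsection \ref{sub:mon}), their retractions and minimal congruences (Subsection \ref{sub:cong}), and some background on modules (Subsection \ref{sub:mod}).

\subsection{Diagram monoids}\label{sub:mon}

The \emph{partition monoid} $\P_n$ consists of the set partitions of $\{1,\dots,n\}\cup\{1',\dots,n'\}$, drawn on an upper and a lower row. To form $\al\ga$, identify the lower row of $\al$ with the upper row of $\ga$ and record the connections between the outer rows. Components lying entirely in the middle row are called \emph{floating}, and are discarded. A \emph{transversal} is a block meeting both rows, and the \emph{rank} is the number of transversals. Interchanging the rows gives an anti-involution $\al\mapsto\al^*$.

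The \emph{partial Brauer monoid} $\PB_n$ and \emph{Brauer monoid} $\B_n$ consist of the partitions whose blocks have size at most $2$ and exactly $2$, respectively. The planar elements of $\P_n$, $\PB_n$ and $\B_n$ form the \emph{planar partition monoid} $\PP_n$, \emph{Motzkin monoid} $\M_n$ and \emph{Jones monoid} $\J_n$. In each monoid the $\mathscr J$-classes are given by rank, and the $\mathscr R$- and $\mathscr L$-classes by the upper and lower halves of diagrams. We embed each monoid in the next one of its family by adding a vertical strand on the right. There is a standard isomorphism $\PP_m\cong\J_{2m}$, which doubles ranks and respects these embeddings and the involution \cite{HR}. We therefore treat even degree Jones monoids as planar partition monoids.

Throughout, $S$ is one of the following monoids, of degree $n\geq r$:
\[
\P_n,\ \PP_n,\ \PB_n,\ \M_n\quad(r=2);\qquad \B_n,\ n\text{ even}\quad(r=4);\qquad \B_n,\ \J_n,\ n\text{ odd}\quad(r=3).
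\]
We call $r=3$ the \emph{odd case}. Let $\ve_q\in S$ be the idempotent with transversals $\{1,1'\},\dots,\{q,q'\}$, whose remaining blocks are singletons if $r=2$, and otherwise are $\{q+1,q+2\},\dots,\{n-1,n\}$ and their dashed copies. Then $\ve_qS\ve_q$ is a copy of the degree $q$ member of the family. Put $\ve=\ve_r$, and let $G$ be the group of units of $\ve S\ve$.

Let $\Phi(\al,\ga)$ be the number of floating components in the product $\al\ga$, except that in $\PB_n$ and $\M_n$ we count only closed loops. Then $\Phi(\al,\ga)=\Phi(\ga^*,\al^*)$, and
\begin{equation}\label{eq:twist}
\Phi(\al,\ga)+\Phi(\al\ga,\zeta)=\Phi(\al,\ga\zeta)+\Phi(\ga,\zeta),
\end{equation}
since both sides count the relevant components in the triple product; cf.~\cite{Wilcox}.

\subsection{Retractions and minimal congruences}\label{sub:cong}

Let $M$ be the minimal ideal of $S$, and $I$ the ideal of elements of rank less than $r$. Put $e=\ve_1$ in the odd case, and $e=\ve_0$ otherwise, so that $e\in M$. In the odd case $I=M$. Otherwise $I\setminus M$ is a single $\mathscr J$-class, containing $\pi=\ve_1$ (if $r=2$) or $\pi=\ve_2$ (if $r=4$). The $\mathscr H$-class $H$ of $\pi$ is $\{\pi\}$ if $r=2$, and is a group $\{\pi,\tau\}$ if $r=4$.

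For $\al\in M$ put $\widehat\al=\al$. For $\al\in I\setminus M$, obtain $\widehat\al\in M$ by cutting the transversal in two if $r=2$, or by replacing the transversals $\{i,j'\},\{u,v'\}$ with $\{i,u\},\{j',v'\}$ if $r=4$.

\begin{thm}[{\cite[Lemma 3.3 and Sections 5--9]{EMRT}}]\label{thm:EMRT}
The ideal $M$ is a rectangular band, and $\al\mapsto\widehat\al$ is a retraction $I\to M$ satisfying $\widehat{\ga\al\zeta}=\ga\widehat\al\zeta$ for all $\al\in I$ and $\ga,\zeta\in S$. The minimal non-trivial congruences of $S$ are:
\begin{itemize}
\item $\rho$, which identifies $\mathscr R$-related elements of $M$, and nothing else;
\item $\lambda$, which identifies $\mathscr L$-related elements of $M$, and nothing else;
\item outside the odd case, the congruence $\mu$ generated by $(\pi,e)$ if $r=2$, or by $(\pi,\tau)$ if $r=4$.
\end{itemize}
\end{thm}

A module \emph{separates} a congruence if two related elements act differently on it. A module that separates a minimal congruence distinguishes every pair of distinct related elements. A module is faithful if and only if it separates all the minimal congruences.

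\subsection{Modules and Gram matrices}\label{sub:mod}

Fix a field $k$ of characteristic $p\geq0$, and put $A=kS$. We call $p$ \emph{good} if $p\neq2$ and, when $S=\B_n$, also $p\neq3$. Modules are finite dimensional right $A$-modules, and $\one$ is the trivial module. The dual $V^\vee$ has action $(\phi\al)(u)=\phi(u\al^*)$, and a bilinear form is \emph{invariant} if $\la u\al,u'\ra=\la u,u'\al^*\ra$. We often use the fact that an idempotent of $A$ annihilates a module if and only if it annihilates every composition factor.

For an integer partition $\nu$, let $f^\nu$ be the dimension of the Specht module $S^\nu$. Let $F_a(n,j)$ be the sum of $f^\nu$ over all $\nu\vdash n$ that have exactly $j$ odd parts and satisfy $\nu_a\leq2$. The next two results will be used for the formulae in characteristic $0$.

\begin{thm}[Hanlon and Wales \cite{HW}; see also \cite{CM}]\label{thm:HW}
Over $\mathbb Q$, the permutation module of $\S_{2m}$ on perfect matchings is the direct sum of the $S^\nu$ for which all parts of $\nu$ are even. Let $\Gamma(\delta)$ be the matrix whose $(x,y)$ entry is $\delta^c$, where $c$ is the number of loops in $x\cup y$. Then $\Gamma(\delta)$ acts on $S^\nu$ as the scalar $\prod_i\prod_{1\leq j\leq\nu_i/2}(\delta+2j-i-1)$.
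\end{thm}

\begin{thm}[see Ridout and Saint-Aubin {\cite[Sections 4 and 7]{RS}}]\label{thm:TL}
Consider the Temperley--Lieb algebra of degree $n$ over $\mathbb C$, with loop parameter $\delta$. If $\delta=1$, the radical of the Gram form on any standard module is zero or simple. If $\delta=0$ and $n$ is odd, all of these forms are non-degenerate.
\end{thm}

\section{Faithful modules from retractions and minimal ideals}\label{sec:gen}

We begin by attaching a module to the congruences $\lambda$ and $\rho$, and another to $\mu$. These lead to the bounds of Theorem \ref{thm:bounds}. We then give a criterion for each bound to be attained.

Let $\Lam=eS$ be the $\mathscr R$-class of $e$. We identify its elements with their lower halves. Each element of $M$ is uniquely $x^*y$ with $x,y\in\Lam$. For $z\in k\Lam$ write $\aug(z)$ for the sum of the coefficients, and let $W=\{z\in k\Lam:\aug(z)=0\}$, a right ideal of $A$. For $x\in\Lam$ and $\al\in I$ we have $x\al=x\widehat\al=e\widehat\al$. Hence
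\begin{equation}\label{eq:WI}
WI=0\qquad\text{and}\qquad IW^*=0.
\end{equation}
In the odd case, with $n=2m-1$, we regard $x\in\Lam$ as a perfect matching of $2m$ points by joining its transversal to the point $2m$. This identifies the sets $\Lam$ in degrees $2m-1$ and $2m$, compatibly with the action of $S$.

\begin{defn}\label{def:L}
Define a symmetric bilinear form on $k\Lam$ by $\la x,y\ra=\Phi(x,y^*)$, except that for $S=\J_{2m-1}$ we use the form belonging to $\J_{2m}\cong\PP_m$. Let $\rad W$ be the radical of its restriction to $W$, and put $L=W/\rad W$ and $\ell=\dim L$.
\end{defn}

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item[(i)] $W=(x-y)A$ for any distinct $x,y\in\Lam$.
\item[(ii)] The form is invariant on $W$, and is non-degenerate on $W\ve$ unless $S=\B_n$ and $p=3$.
\item[(iii)] $\rad W$ is the unique maximal submodule of $W$. So $L$ is simple and self-dual, and $L\ve\neq0$.
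\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $(x,y)$ generates $\rho$, so any two elements of $\Lam$ are joined by a chain of pairs $\{\ga x\zeta,\ga y\zeta\}$. Multiplying on the left by $e$ turns these into pairs $\{x\zeta,y\zeta\}$.

(ii) Suppose first that $S\neq\J_n$. By \eqref{eq:twist},
\[
\la x\al,y\ra-\la x,y\al^*\ra=\Phi(y,\al^*)-\Phi(x,\al).
\]
Each term on the right is independent of one of $x,y$, so the form is invariant on $W$. If $r=2$, then $\Lam\ve=\{e,y\}$, where $y$ has the lower block $\{1',2'\}$, and $w=y-e$ satisfies $\la w,w\ra=1$. If $S=\B_n$, then $\Lam\ve$ has three elements, on which $G$ induces all permutations. The form on $W\ve$ is then the dot product on the sum-zero vectors of $k^3$, which is non-zero, and is degenerate only for $p=3$.

For odd $\J_n$, the form is invariant and non-zero on $W$ because this holds for $\PP_m$. Here $W\ve=kw$ is one dimensional. Since $W=wA$ and $\la w\al,w\ga\ra=\la w\al\ga^*\ve,w\ra\in k\la w,w\ra$, we have $\la w,w\ra\neq0$.

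(iii) Let $u\in W\setminus\rad W$. Since $W=W\ve A$, there are $w\in W\ve$ and $\al\in S$ with $\la u\al^*\ve,w\ra=\la u,w\al\ra\neq0$. Put $u'=u\al^*\ve$. If $\dim W\ve=1$, then $u'$ spans $W\ve$. Otherwise $u'$ is a non-constant vector in $k^3$, so for some $g\in G$ the vector $u'-u'g$ is a non-zero multiple of a difference of two elements of $\Lam$. In both cases $uA=W$ by (i).
\end{proof}

We now turn to $\mu$. Let $K$ be the span of $\{\al-\widehat\al:\al\in I\}$. By Theorem \ref{thm:EMRT}, $K$ is an ideal of $A$, with $KM=MK=0$ and $kI=kM\oplus K$. It is zero in the odd case, and otherwise is generated by the idempotent $\pi-e$. The next construction is the usual one of Munn and Ponizovski\u\i; see \cite[Chapter 5]{St}.

\begin{defn}\label{def:D}
In the odd case put $D=0$. Otherwise let $X$ be the $\mathscr R$-class of $\pi$, and make $kX$ a module by setting products that leave $X$ equal to zero. Define $\chi:S\to k$ to vanish outside $H$, with $\chi(\pi)=1$ and, when $r=4$, with $\chi(\tau)=-1$ if $p\neq2$ and $\chi(\tau)=0$ if $p=2$. Let $D$ be the quotient of $kX$ by the radical of the invariant symmetric form $(x,y)=\chi(xy^*)$. In all cases put $d=\dim D$.
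\end{defn}

\begin{lemma}\label{lem:D}
Suppose we are not in the odd case.
\begin{enumerate}
\item[(i)] $D$ separates $\mu$, and is a subquotient of every module that does so. It is simple unless $r=4$ and $p=2$.
\item[(ii)] Unless $r=4$ and $p=3$, there is a central idempotent $f$ of $\ve A\ve$ that lies in $K$ and acts as the identity on $D\ve$.
\item[(iii)] Neither $\one$ nor $L$ is a composition factor of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The elements $\pi$ and $e$ (if $r=2$), or $\pi$ and $\tau$ (if $r=4$), send $\pi\in kX$ to vectors having different pairings with $\pi$. So $D$ separates $\mu$.

Suppose $V$ separates $\mu$. For $u\in V$, the map $\phi:kX\to V$, $x\mapsto u(x-\widehat x)$, is a homomorphism. If $r=2$, choose $u$ with $\phi(\pi)\neq0$. If $r=4$, choose $u$ with $u(\pi-\tau)\neq0$. When $p=2$ this makes $\phi$ injective on $kH$, whose socle is spanned by $\pi-\tau$. When $p\neq2$, replace $u$ by $u(\pi-\tau)$, so that $\phi(\tau)=-\phi(\pi)\neq0$. In every case, $\phi$ is non-zero on each element of $kH$ where $\chi$ is non-zero. If $z\in kX$ is outside the radical, then $zy^*$ is such an element for some $y\in X$, so $\phi(z)\neq0$. Thus $D$ is a quotient of the image of $\phi$. Unless $r=4$ and $p=2$, this element $zy^*$ is a non-zero multiple of the generator $\pi$ modulo the radical, so $D$ is simple.

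(ii) The ideal $\ve K\ve$ of $\ve A\ve$ is the contracted semigroup algebra of the $\mathscr J$-class of $\pi$ in $\ve S\ve$. It is therefore a matrix algebra over $kH$ whenever the sandwich matrix is invertible over $kH$. In that case its identity element $f$ has the required properties. The sandwich matrix is the $2\times2$ identity for $\PB_2$ and $\M_2$. For $\P_2$ and $\PP_2$ it is
$\left(\begin{smallmatrix}1&1&1\\1&1&0\\1&0&1\end{smallmatrix}\right)$,
of determinant $-1$.

For $\B_4$ it is a $6\times6$ matrix. Under the trivial character of $H$, it becomes the identity plus the adjacency matrix of the octahedron, and has determinant $5$. It is therefore invertible over the local ring $kH$ when $p=2$. Under the sign character it becomes $\partial-1$, where $\partial$ is the derivation of $\bigwedge^2k^4$ induced by the all-ones matrix; the determinant is $3^3(-1)^3$. So for $p\neq2,3$ the summand of $\ve K\ve$ belonging to the sign character has an identity element, and we take this for $f$.

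(iii) The ideal $K$ annihilates $\one$ and $L$, but not $D$. This suffices when $D$ is simple. In the remaining case, the idempotent $\ve-f$ annihilates $D$, but not $\one$ or $L$.
\end{proof}

\begin{lemma}\label{lem:filt}
Suppose $V$ separates $\lambda$ and $\rho$. Consider the submodules $V_0=VW$ and $V_1=V\,k\Lam$. Then $V_0$, $V_1/V_0$ and $V/V_1$ have composition factors $L$, $\one$ and $L$, respectively.
\end{lemma}

\begin{proof}
Since $V$ separates $\rho$, the module $V_0$ is a non-zero sum of quotients of $W$, so it has a factor $L$. The action on $V_1/V_0$ is trivial, and this quotient is non-zero because $0\neq Ve\subseteq V_1$ and $V_0e=0$.

Since $V$ separates $\lambda$, there is a linear functional $\phi$ on $V$ that does not vanish on $VW^*$. Define $\psi:V\to W^\vee$ by $\psi(u)(w)=\phi(uw^*)$. This is a non-zero homomorphism, and it vanishes on $V_1$ by \eqref{eq:WI}. By Lemma \ref{lem:L}(iii), its image contains the unique simple submodule $\{\la w,-\ra:w\in W\}\cong L$ of $W^\vee$.
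\end{proof}

\begin{thm}\label{thm:bounds}
Over any field, $d+2\ell+1\leq\ed(S)\leq d+2\ell+2$.
\end{thm}

\begin{proof}
The lower bound follows from Lemmas \ref{lem:D} and \ref{lem:filt}. The module $N=k\Lam/\rad W$ has dimension $\ell+1$. It separates $\rho$, since for distinct $x,y\in\Lam$ we have $e(x-y)=x-y\notin\rad W$. So $N^\vee$ separates $\lambda$, and $N\oplus N^\vee\oplus D$ is faithful.
\end{proof}

The lower bound is attained when a single copy of $\one$ serves both $\lambda$ and $\rho$. The following data prevent this.

\begin{defn}
Suppose $S$ is not an odd degree Jones monoid. An \emph{obstruction} consists of elements $w\in W\ve$ and $v=\sum_\al c_\al\al\in\ve A$ such that
\[
Wv=0,\qquad vv^*\in kI,\qquad \beta:=\sum_{\al,\ga}c_\al c_\ga\,\Phi(\al,\ga^*)\,\la w\al,w\ga\ra\neq0.
\]
\end{defn}

An obstruction in degree $q$ gives one in every higher degree of the same family (and the same parity, for Brauer monoids). Indeed, passing to $\ve_qS\ve_q$ adds a constant to $\Phi$, and this changes $\beta$ by a multiple of $\la wv,wv\ra=0$.

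\begin{prop}\label{prop:obs}
Suppose $p$ is good and $S$ has an obstruction. Then no module separating $\lambda$ and $\rho$ has, as its full list of composition factors, $\one$, $L$, $L$ and any number of copies of $D$. In particular, $\ed(S)=d+2\ell+2$.
\end{prop}

\begin{proof}
The last assertion follows from the first, by Lemmas \ref{lem:D} and \ref{lem:filt} and Theorem \ref{thm:bounds}. Suppose $V$ is a module of the stated kind.

\medskip\noindent{\bf Step 1: removing $D$.} Outside the odd case, replace $V$ by $V(\ve-f)A$, with $f$ as in Lemma~\ref{lem:D}. This module is annihilated by $f$, so has no factor $D$. It still separates $\lambda$ and $\rho$, because $(\ve-f)\al=\al$ for $\al\in\ve M\ve$. So we may assume the factors of $V$ are exactly $\one,L,L$. Since $K$ is zero or generated by an idempotent annihilating these, $VK=0$.

By Lemma \ref{lem:filt}, $V_0\cong L\cong V/V_1$, and $Ve=ku_0$ is one dimensional. Thus $V_1=u_0\,k\Lam$, and the surjection $W\to V_0$, $z\mapsto u_0z$, has kernel $\rad W$. Also $VW^*\subseteq Ve$, so the proof of Lemma \ref{lem:filt} provides $\theta\in V$ with
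\begin{equation}\label{eq:theta}
\theta z^*=\la w,z\ra u_0\qquad\text{for all }z\in W.
\end{equation}

\medskip\noindent{\bf Step 2: normalising $v$.} We have $Wv^*\subseteq W\ve$ and $\la Wv^*,W\ra=\la W,Wv\ra=0$, so $Wv^*=0$ by Lemma \ref{lem:L}(ii). Replace $v$ by $(1-e)v(1-e)$. This changes $v$ by an element of $\ve\,kM$, so by \eqref{eq:WI} we still have an obstruction, with the same $\beta$. Now $ev=ve=0$, and so $k\Lam\,v=k\Lam\,v^*=0$. Hence $Vv\subseteq V_1$ and $V_1v^*=0$, giving
\begin{equation}\label{eq:zero}
Vvv^*=0.
\end{equation}
Extend the retraction linearly. The element $\widehat{vv^*}\in kM$ is annihilated by $e$ on both sides, so it has the form $\sum_iz_i^*z_i'$ with $z_i,z_i'\in W$.

\medskip\noindent{\bf Step 3: deforming the product.} Over $k[h]/(h^3)$, put $\al\circ\ga=(1+h)^{\Phi(\al,\ga)}\al\ga$. This product is associative by \eqref{eq:twist}, and ${}^*$ reverses it. For $z,z'\in k\Lam$,
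\[
z\circ z'^*\equiv\big(\aug(z)\aug(z')+h\la z,z'\ra\big)e\pmod{h^2}.
\]
We compute $Z=w\circ v\circ v^*\circ w^*$ in two ways.

First, $w\circ v\equiv hz\pmod{h^2}$ for some $z\in k\Lam$, and so $Z=h^2\aug(z)^2e$. Now $v\circ e$ is $h$ times a combination of elements of $M$, and $wM=0$. So $w\circ v\circ e\equiv0\pmod{h^2}$. This product is also congruent to $h\aug(z)e$. Hence $\aug(z)=0$ and $Z=0$.

Second, $w\circ\al\circ w^*\equiv h\la w\al,w\ra e\pmod{h^2}$ for all $\al\in S$. So the terms of $v\circ v^*$ divisible by $h$ contribute $h^2\beta e$ to $Z$. The constant term is $vv^*\in kI$. For $\al\in I\setminus M$ and $x_1,y_1\in\Lam$, replacing $\al$ by $\widehat\al$ in the triple product $x_1\al y_1^*$ changes the count in \eqref{eq:twist} by an amount independent of $x_1,y_1$. Indeed, in $\P_n$ and $\PP_n$ one floating component splits in two; in $\B_n$ one loop splits in two; and in $\PB_n$ and $\M_n$ no loop is affected. So for any $\al\in I$, with $\widehat\al=x^*y$, there is an integer $j$ such that
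\[
w\circ\al\circ w^*=(1+h)^j\,(w\circ x^*)\circ(y\circ w^*)=h^2\la w,x\ra\la y,w\ra e.
\]
Comparing the two computations, we obtain $\sum_i\la w,z_i\ra\la z_i',w\ra=-\beta\neq0$.

It follows that $z'=\sum_i\la w,z_i\ra z_i'$ is not in $\rad W$. Using $VK=0$ and \eqref{eq:theta}, we find $\theta vv^*=\theta\sum_iz_i^*z_i'=u_0z'\neq0$. This contradicts \eqref{eq:zero}.
\end{proof}

For $r=2$ the modules $L$ and $D$ are closely related. In this case we write $L_n$, $D_n$ and $W_n$ to indicate the degree, and put $t_n=1+\dim L_n$.

\begin{lemma}\label{lem:branch}
If $r=2$, then $L_{n+1}$ restricts to $L_n\oplus D_n$ in degree $n$. Consequently $d=t_{n+1}-t_n$ and $d+2\ell+2=t_n+t_{n+1}$.
\end{lemma}

\begin{proof}
The elements of $\Lam$ in degree $n+1$ that have $n+1$ as a singleton form a copy of $\Lam$ in degree $n$. The others are the elements $x^+$, for $x\in X$, obtained by adding $n+1$ to the lower part of the transversal of $x$. Let $x^0$ be $\widehat x$ with the singleton $n+1$ added. Then $x\mapsto x^+-x^0$ embeds $kX$ as a submodule complementary to $W_n$ in $W_{n+1}$.

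If $n+1$ is a singleton of $z$, then $\la x^+-x^0,z\ra$ is $-1$ for $\P_n$ and $\PP_n$, and is $0$ for $\PB_n$ and $\M_n$. So the two summands are orthogonal. The same count shows that $\la x^+-x^0,y^+-y^0\ra$ is $1$ if the transversals of $x$ and $y^*$ are connected in $xy^*$, and is $0$ otherwise. This is $\chi(xy^*)$. Factoring out the radicals gives the result.
\end{proof}

We conclude this section with the smallest degrees. Suppose $p$ is good. If $S\neq\B_n$, put $c=|G|^{-1}\sum_{g\in G}g-e$. If $S=\B_n$, let $c$ be the product of $(\ve-s)/2$, for a transposition $s\in G$, with the central idempotent of $kG$ belonging to the simple module $W\ve$. In both cases,
\begin{equation}\label{eq:c}
c=c^2=c^*\in\ve A\ve\qquad\text{and}\qquad k\Lam\,c=kw\quad\text{for some non-zero }w\in W\ve.
\end{equation}

\begin{prop}\label{prop:small}
Suppose $p$ is good. If $n=r$, or if $S$ is $\PB_3$, $\M_3$ or $\J_5$, then $\ed(S)=d+2\ell+1$.
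\end{prop}

\begin{proof}
Let $\Theta=c(A/K)$. Its submodule $c\,kM$ has basis $\{w^*y:y\in\Lam\}$. So $\Theta$ separates $\rho$, and it separates $\lambda$ because $cw^*=w^*\neq0$. Thus $\Theta\oplus D$ is faithful. The quotient $c(A/kI)$ of $\Theta$ has dimension $b\dim W\ve$, where $b$ is the number of $\mathscr L$-classes of rank $r$.

It is now enough to check that $\ell=|\Lam|-1=b\dim W\ve$, for then $\dim\Theta=2\ell+1$. If $n=r$, then $b=1$ and $W=W\ve$ is non-degenerate. For $\PB_3$ and $\M_3$ we have $b=3$ and $|\Lam|=4$, while for $\J_5$ we have $b=4$ and $|\Lam|=5$. Lemma \ref{lem:branch} and the invertible sandwich matrices of Lemma \ref{lem:D} give $\ell=1+2$ in the first two cases, and $\ell(\J_5)=\ell(\PP_3)=1+3$ in the third.
\end{proof}

\begin{rem}
The module $N\oplus N^\vee\oplus D$ has a non-degenerate invariant symmetric form. If $k$ is algebraically closed and $p\neq2$, we may choose an orthonormal basis, so that ${}^*$ becomes transposition. Over such a field, whenever the upper bound of Theorem \ref{thm:bounds} is attained, it is therefore attained by an \emph{involutive} representation in the sense of \cite{EJK}.
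\end{rem}

\section{The partition monoid $\P_n$ and the planar partition monoid $\PP_n$}\label{sec:P}

Here $\Lam$ is the set of all partitions, or all non-crossing partitions, of $\{1,\dots,n\}$. The number $\la x,y\ra$ is the number $|x\vee y|$ of blocks of their join in the full partition lattice.

\begin{thm}\label{thm:P}
Let $S$ be $\P_n$ or $\PP_n$, where $n\geq2$.
\begin{enumerate}
\item[(i)] If $p\neq2$, then $\ed(S)=t_n+t_{n+1}$ for $n\geq3$, and $\ed(S)=6$ for $n=2$.
\item[(ii)] For $\P_n$, we have $t_n=\Bell(n)$ if $p=0$. If $p>0$, then $t_n$ is the number of partitions of an $n$-set into at most $p+1$ blocks.
\item[(iii)] For $\PP_n$, we have $t_n=\Cat(n)$ if $p=0$.
\item[(iv)] If $p=2$, then $t_n=(3^{n-1}+1)/2$ and $\ed(S)=2\cdot3^{n-1}$ for both monoids.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $n=2$, apply Proposition \ref{prop:small} with $\ell=1$ and $d=3$. For $n\geq3$ it suffices, by Proposition \ref{prop:obs} and Lemma \ref{lem:branch}, to give an obstruction in degree $3$. Write $[B,C]$ for the element with transversals $\{1\}\cup B'$ and $\{2\}\cup C'$, and all other blocks singletons. Take $w=y-e$ as in the proof of Lemma \ref{lem:L}, and take the planar element
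\[
v=[2,3]-[1,2]+[1,23]-[12,3].
\]
Applied to $w$, these four diagrams give
\[
(1|23)-(1|2|3),\qquad(12|3)-(1|2|3),\qquad(123)-(1|23),\qquad(123)-(12|3).
\]
So $Wv=k\,wv=0$. The rank $2$ products in $vv^*$ all equal $\ve$. They are the four diagonal products, each with coefficient $1$, and $[2,3][12,3]^*$, $[1,2][1,23]^*$ and their images under ${}^*$, each with coefficient $-1$. So $vv^*\in kI$. Among these eight products, only $[2,3][2,3]^*$ and $[1,2][1,2]^*$ have a floating component, and each has exactly one. Hence $\beta=2$.

(ii) Counting colourings gives $\delta^{|x\vee y|}=\sum_{z\geq x,y}\delta(\delta-1)\cdots(\delta-|z|+1)$. Differentiating at $\delta=1$, we obtain
\[
|x\vee y|=1+\sum_{z\geq x,y,\ |z|\geq2}(-1)^{|z|}(|z|-2)!.
\]
The unitriangular map $x\mapsto\sum_{z\geq x}z$ carries $W$ onto the span of the partitions with at least two blocks. So the form on $W$ is equivalent to the diagonal form with entries $\pm(|z|-2)!$. Such an entry vanishes precisely when $p>0$ and $|z|>p+1$.

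(iii) The rank $\ell$ depends only on $p$, so take $k=\mathbb C$. Under $\PP_n\cong\J_{2n}$, the module $k\Lam$ is the standard module with no through strings, at $\delta=1$. Its Gram matrix is the all-ones matrix, with radical $W$. So $W$ is simple by Theorem \ref{thm:TL}, and $\ell=\Cat(n)-1$.

(iv) For $\P_n$, the value of $t_n$ follows from (ii). Let $E$ have as a basis the colourings $a\in\{1,2,3\}^n$. Let $a\al$ be the sum of the colourings $b$ for which $(a,b)$ is constant on each block of $\al$. This is the usual action with parameter $3$ (see \cite{HR}), and since $3=1$ in $k$ it makes $E$ a $\P_n$-module. The vectors fixed by a cyclic permutation of the three colours form a submodule $\Theta$, of dimension $3^{n-1}=2\ell+1$.

Let $u\in\Theta$ be the orbit sum of a colouring with $a_1\neq a_2$. Then $ue$ is the sum of all colourings, $uy$ is the sum of those with $b_1=b_2$, and $uy^*=0$. So $\Theta$ separates $\rho$ and $\lambda$, for both $\P_n$ and $\PP_n$. It follows that $\ed(\P_n)=d+2\ell+1=t_n+t_{n+1}-1=2\cdot3^{n-1}$.

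The same conclusion holds for $\PP_n$ once we know that the two monoids have the same numbers $t_n$. Four points cannot receive distinct colours. By M\"obius inversion, a linear combination of the $15$ elements of $\P_2$ therefore acts as zero on colourings of two points. The only non-planar element is the transposition, and its coefficient is $1$. Since $\P_n$ is generated by $\PP_n$ and the adjacent transpositions, $k\P_n$ and $k\PP_n$ have the same image in $\operatorname{End}(E)$. The simple $\P_n$-module $L$ is a factor of $E$ by Lemma \ref{lem:filt}, so it remains simple for $\PP_n$. It is generated by the image of $y-e$, so is a quotient of the module $W$ for $\PP_n$. Lemma~\ref{lem:L}(iii) completes the proof.
\end{proof}

\section{The partial Brauer monoid $\PB_n$ and the Motzkin monoid $\M_n$}\label{sec:PB}

Now $\Lam$ is the set of all partial matchings, or all planar partial matchings, of $n$ points. Consider the matrix indexed by the perfect matchings of $2m$ points (planar ones, in the case of $\M_n$), whose $(x,y)$ entry is $1$ if $x\cup y$ is a single loop, and $0$ otherwise. Let $\kappa_m$ be its rank over $k$. In the non-planar case this is the matchings connectivity matrix, whose rank in characteristic $0$ was found in \cite{CLN}.

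\begin{thm}\label{thm:PB}
Let $S$ be $\PB_n$ or $\M_n$, where $n\geq2$. Then $t_n=1+\sum_{m\geq1}\binom n{2m}\kappa_m$.
\begin{enumerate}
\item[(i)] If $p\neq2$, then $\ed(S)=t_n+t_{n+1}$ for $n\geq4$, and $\ed(S)=t_n+t_{n+1}-1$ for $n=2,3$.
\item[(ii)] If $p=0$, then $\kappa_m=F_3(2m,0)$ for $\PB_n$, while $\kappa_m=\Cat(m)$ and $t_n=\Mot(n)$ for $\M_n$.
\end{enumerate}
\end{thm}

\begin{proof}
The number $\la x,y\ra$ of loops in $x\cup y$ is the number of pairs of sub-matchings $z\subseteq x$ and $z'\subseteq y$ that have the same support and form a single loop. The unitriangular map $x\mapsto\sum_{z\subseteq x}z$ carries $W$ onto the span of the non-empty matchings. So the form on $W$ is an orthogonal sum of connectivity matrices, one for each non-empty subset of even size. This gives the formula for $t_n$.

(i) By Propositions \ref{prop:obs} and \ref{prop:small}, we need only an obstruction in degree $4$. Define $[i,j]$ as in the previous section, and obtain $[i,j]^\circ$ by joining its two lower singletons. Take $w=y-e$ and the planar element
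\[
v=\big([1,2]^\circ-[1,2]\big)-\big([3,4]^\circ-[3,4]\big).
\]
Both brackets send $w$ to $(12|34)-(12|3|4)-(1|2|34)+(1|2|3|4)$, so $Wv=0$. A product in $vv^*$ has rank $2$ only if both factors come from the same bracket. It then equals $\ve$, and these terms cancel. So $vv^*\in kI$. A loop occurs only when $[1,2]^\circ$ or $[3,4]^\circ$ is multiplied by its own image under ${}^*$. Hence $\beta=2$.

(ii) For $\PB_n$, the connectivity matrix is the value of $\Gamma(\delta)/\delta$ at $\delta=0$. By Theorem \ref{thm:HW}, its eigenvalue on $S^\nu$ vanishes precisely when the factor with $(i,j)=(3,2)$ is present, that is, when $\nu_3>2$. For $\M_n$, deleting the last point identifies the connectivity matrix with the Gram matrix for $2m-1$ points and one through string, at $\delta=0$. This is non-singular by Theorem \ref{thm:TL}. Finally, $\Mot(n)=\sum_{m\geq0}\binom n{2m}\Cat(m)$.
\end{proof}

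\section{The Jones monoid $\J_n$}\label{sec:J}

Theorem \ref{thm:P} covers the even degrees, and we deduce the odd degrees from it. In this section, $t_m$ and $L_m$ refer to $\PP_m$. By Definition \ref{def:L}, the module $L$ for $\J_{2m-1}$ is the restriction of $L_m$, so $\ell=t_m-1$.

\begin{thm}\label{thm:J}
Let $m\geq2$. Then $\ed(\J_{2m})=\ed(\PP_m)$. Moreover:
\begin{enumerate}
\item[(i)] If $p\neq2$, then $\ed(\J_3)=3$, $\ed(\J_5)=9$, and $\ed(\J_{2m-1})=2t_m$ for $m\geq4$.
\item[(ii)] If $p=2$, then $\ed(\J_{2m-1})=3^{m-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The first two values come from Proposition \ref{prop:small}. Let $m\geq4$, and suppose $V$ is a faithful $\J_{2m-1}$-module of dimension $2\ell+1$. Its composition factors are $\one,L,L$. Restrict $V$ to $\J_{2m-2}\cong\PP_{m-1}$. The result is faithful, and by Lemma \ref{lem:branch} its factors are $\one$, two copies of $L_{m-1}$ and two copies of $D_{m-1}$. Since $\PP_{m-1}$ has an obstruction, this contradicts Proposition~\ref{prop:obs}.

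(ii) Let $\Theta$ be the $\PP_m$-module of dimension $3^{m-1}=2\ell+1$ from the proof of Theorem \ref{thm:P}(iv). Its factors are $\one,L_m,L_m$, so the ideal $K$ of $k\PP_m$ annihilates it. It also distinguishes any two elements $\al\neq\ga$ of the minimal ideal of $\PP_m$, since $e\al\neq e\ga$ or $\al e\neq\ga e$.

An element $\al$ of the minimal ideal of $\J_{2m-1}$ has rank $1$ when regarded in $\PP_m$, and so acts on $\Theta$ as $\widehat\al=\al e\al$ does. As a Jones diagram, $\al e\al$ is obtained from $\al$ by joining the ends of its transversal to $2m$ and $(2m)'$. So $\al\mapsto\widehat\al$ is injective on these elements. Thus $\Theta$ separates $\lambda$ and $\rho$ for $\J_{2m-1}$, and attains the lower bound of Theorem \ref{thm:bounds}.
\end{proof}

\section{The Brauer monoid $\B_n$}\label{sec:B}

For both $n=2m-1$ and $n=2m$, the set $\Lam$ consists of the perfect matchings of $2m$ points. Up to an additive constant, $\la x,y\ra$ is the number of loops in $x\cup y$.

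\begin{thm}\label{thm:B}
Let $n\geq3$, with $n\in\{2m-1,2m\}$.
\begin{enumerate}
\item[(i)] If $p\neq2,3$, then $\ed(\B_3)=5$, $\ed(\B_4)=11$, and $\ed(\B_n)=d+2\ell+2$ for $n\geq5$.
\item[(ii)] If $p=0$, then $\ell+1=F_4(2m,0)$, and $d=F_4(2m,2)$ when $n$ is even.
\item[(iii)] If $p=3$, then $\ed(\B_n)=\ed(\J_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $n=3,4$, apply Proposition \ref{prop:small}, with $\ell=2$ and $d=0,6$ respectively. It remains to find obstructions when $n=r+2$, that is, for $n=5,6$. In both cases $\dim W=14$.

Take $c$ and $w$ as in \eqref{eq:c}, so that $c\,kG\,c=kc$ and $g\mapsto wg$ is an isomorphism $c\,kG\to W\ve$. Let $Y$ be the $\mathscr R$-class of $\ve$, and put $\Delta=c\,kY$. This has dimension $2\binom n2$. Let $\Delta_0$ be the kernel of the map $\Delta\to W$, $v\mapsto wv$. If $v\in\Delta_0$, then $Wv=Wcv=0$. Also $vv^*\in kc+kI$, and the coefficient of $c$ is zero because $wvv^*=0$. So we need only find $v\in\Delta_0$ with $\beta\neq0$.

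Consider the symmetric form on $kY$ given by $\Phi(\al,\ga^*)\la w\al,w\ga\ra$. For $\al,\ga\in Y$, the number $\Phi(\al,\ga^*)$ is $1$ if $\al$ and $\ga$ have the same lower non-transversal, and is $0$ otherwise. So on $\Delta$ the form is an orthogonal sum of $\binom n2$ copies of the non-degenerate form on $W\ve$. Since $p\neq2$, it suffices to show that $\Delta_0$ is not totally isotropic. If $n=6$, this holds because $\dim\Delta_0\geq16$ and $\dim\Delta=30$.

Let $n=5$, and let $\omega\in k\S_5$ be the sum of the transpositions. Right multiplication by $\omega$ is self-adjoint on $\Delta$, and commutes with the map to $W$. As an $\S_5$-module, $\Delta$ is induced from $W\ve\otimes\one$ for $\S_3\times\S_2$. In characteristic $0$, Pieri's rule gives its constituents as
\[
S^{(4,1)},\quad S^{(3,2)},\quad S^{(3,1,1)},\quad S^{(2,2,1)}.
\]
Their dimensions are $4,5,6,5$, and $\omega$ acts on them as $5,2,0,-2$. The constituents of $W$ are the same with $S^{(3,1,1)}$ omitted, by restriction from $\S_6$ in Theorem \ref{thm:HW}. Both modules are defined over $\mathbb Z[1/6]$. So the generalised $0$-eigenspaces of $\omega$ in $\Delta$ and $W$ have dimensions $10$ and $4$ if $p=5$, and $6$ and $0$ otherwise. The eigenspace in $\Delta$ is non-degenerate, and meets $\Delta_0$ in dimension at least $6$. This is more than half of its dimension, as required.

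(ii) The form on $W$ is given by the derivative $\Gamma'(1)$, and $W$ is the sum of the $S^\nu$ in Theorem~\ref{thm:HW} with $\nu\neq(2m)$. Each corresponding eigenvalue has the factor $\delta-1$, from $(i,j)=(2,1)$. This zero is simple precisely when the factor with $(i,j)=(4,2)$ is absent, that is, when $\nu_4\leq2$. So $L$ is the sum of the $S^\nu$ with even parts, $\nu\neq(2m)$ and $\nu_4\leq2$. This gives the value of $\ell$.

Now let $n=2m$. For $x\in X$, form a perfect matching $x^+$ of $n+2$ points by joining the first and second transversals of $x$ to $n+1$ and $n+2$. Let $s$ interchange these two new points. Counting loops gives
\[
\la x^+-x^+s,\ y^+-y^+s\ra=2\chi(xy^*).
\]
The vectors $x^+-x^+s$ span the $(-1)$-eigenspace of $s$ on $k\Lam$ in degree $n+2$. So $d$ is the dimension of the $(-1)$-eigenspace of $s$ on the module $L$ for $\B_{n+2}$. By Pieri's rule, each constituent $S^\nu$ contributes $f^{\nu'}$ for every partition $\nu'$ obtained by removing a box from each of two different rows of $\nu$. Every $\nu'\vdash n$ with exactly two odd parts arises from exactly one $\nu$ with even parts, and $\nu'_4\leq2$ if and only if $\nu_4\leq2$. Hence $d=F_4(n,2)$.

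(iii) Since $\J_n\subseteq\B_n$, we have $\ed(\J_n)\leq\ed(\B_n)$. For the converse, replace every crossing in a Brauer diagram by minus the sum of its two planar resolutions, and give each loop the value $-2$. This is the Kauffman bracket \cite{Ka} with its variable set to $-1$. It is unchanged by crossing changes and by all three Reidemeister moves. As $-2=1$ in $k$, it defines an algebra homomorphism $k\B_n\to k\J_n$ fixing $\J_n$.

Through this map, any faithful $\J_n$-module becomes a $\B_n$-module. It separates $\lambda$ and $\rho$, since both contain pairs of distinct elements of $\J_n$. For even $n$, the element $\pi-\tau$ maps to $2\pi+e=-(\pi-e)$, which acts non-trivially. So $\mu$ is separated as well, and the module is faithful for $\B_n$.
\end{proof}

\end{document}
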